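\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{A short proof of the relative bottleneck theorem,\\ with a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\DeclareMathOperator{\diam}{diam}

\newtheorem{bthm}{Theorem}
\newtheorem{bcor}[bthm]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give a short proof of Hume's theorem that a geodesic space with the relative bottleneck property is quasi-isometric to a tree-graded space. The published statement needs a correction: in general the new pieces are quasi-isometric to \emph{subsets} of the original ones, and we show by example that one cannot insist on whole pieces. We recover the published conclusion when the pieces have no small cuts, which is the working assumption of the original proof. The corrected theorem suffices for the applications to mapping class groups and relatively hyperbolic groups.
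\end{abstract}

\section{Introduction}

A group which embeds quasi-isometrically into a finite product of trees has finite Assouad--Nagata dimension and embeds quasi-isometrically into $\ell^1$. Hume \cite{Hu17} found such embeddings for mapping class groups. Bestvina, Bromberg and Fujiwara \cite{BBF} had embedded these groups into finite products of quasi-trees of curve complexes, and the main theorem of \cite{Hu17} serves to turn the coarse branching of those spaces into exact branching.

The model for that theorem is Manning's characterisation of quasi-trees by bottlenecks \cite{Ma05}. In the relative setting, trees are replaced by the tree-graded spaces of Dru\c{t}u and Sapir \cite{DS05}. A geodesic space is \emph{tree-graded} with respect to a cover by closed geodesic subsets, called pieces, if distinct pieces share at most one point and every simple loop lies in a piece. Pieces may be single points. Manning's condition is replaced by the \emph{relative bottleneck property} (RBP), recalled in Definition \ref{RBP}. The substantial direction of \cite[Theorem 1]{Hu17} is the following assertion.

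\begin{quote}
(H) \ If $X$ satisfies (RBP) with respect to $\{X_i\}_{i\in I}$, then $X$ is quasi-isometric to a tree-graded space whose pieces, other than points, are uniformly quasi-isometric to members of $\{X_i\}_{i\in I}$.
\end{quote}

We do not prove (H) in this generality, because it is false (Theorem \ref{counter}). It becomes true if we allow subsets of the $X_i$, and it is true as it stands if the $X_i$ cannot be cut by small balls. We give a short proof of both statements, and of the converse.

\begin{bthm}\label{main}
Let $X$ be a geodesic metric space.
\begin{enumerate}
\item[\textup{(a)}] If $(X,\{X_i\}_{i\in I},M)$ satisfies \textup{(RBP)}, then there is a tree-graded graph $\T(X)$ and a quasi-isometry $\T(X)\to X$ which maps each piece into the $15M$-neighbourhood of some $X_i$. In particular, each piece is $(K,C)$-quasi-isometric to a subset of some $X_i$, where $K$ and $C$ depend only on $M$.
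\item[\textup{(b)}] If, in addition, the $X_i$ have no small cuts \textup{(Definition \ref{cuts})}, then $\T(X)$ can be chosen so that all its pieces, other than points, are uniformly quasi-isometric to members of $\{X_i\}_{i\in I}$.
\item[\textup{(c)}] Conversely, if $q\colon\T\to X$ is a quasi-isometry from a tree-graded space, then for some $R$ the space $X$ satisfies \textup{(RBP)} with respect to the $R$-neighbourhoods of the images of the pieces of $\T$.
\end{enumerate}
\end{bthm}

Applying (c) to the output of (a) shows that (H) also holds for every $X$ once the given cover is replaced by a finer one, each member of which lies uniformly close to a subset of some $X_i$. Some change to the statement is unavoidable.

\begin{bthm}\label{counter}
There is a proper geodesic space $X$, satisfying \textup{(RBP)} with respect to convex subsets $X_t$, such that every tree-graded space quasi-isometric to $X$ has an unbounded piece which is not quasi-isometric to any $X_t$.
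\end{bthm}

The proof in \cite{Hu17} first thickens the pieces so that they have no small cuts \cite[Proposition 2.4]{Hu17}. Its Sections 3 and 4 then work under that assumption, so they address a case of Theorem \ref{main}(b). It is the thickening step that fails, as we explain in Section \ref{example}. The applications need only an embedding, which part (a) provides with no extra hypothesis.

\begin{bcor}\label{embed}
Suppose $X$ satisfies \textup{(RBP)} with respect to $\{X_i\}_{i\in I}$, and that the $X_i$ embed quasi-isometrically, with uniform constants, into products $Y_i^1\times\dots\times Y_i^n$ of geodesic spaces. Then $X$ embeds quasi-isometrically into a product $Y^1\times\dots\times Y^n$, where $Y^m$ consists of copies of the spaces $Y_i^m$ joined by edges in the pattern of a tree. If the $Y_i^m$ are simplicial trees, then the $Y^m$ may be taken to be simplicial trees.
\end{bcor}

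Hume builds his tree-graded space by choosing a parent for each $X_i$, and estimates distances by an induction whose last step has six cases. Nairne \cite{Na24} gave a shorter argument for the quasi-trees of spaces of \cite{BBF,BBFS}, which keeps whole pieces and is unaffected by Theorem \ref{counter}. It relies on standard paths and the distance formula in those spaces, so it does not apply to (RBP) in general.

Our construction makes no reference to the $X_i$. We divide the spheres about a basepoint into clusters and cut $X$ along the clusters of small diameter. Two short lemmas show that each remaining part lies close to a single $X_i$. The quasi-isometry is the identity on vertices and is checked one edge at a time.

The clusters form the layering partition of graph theory \cite{CD00,BS23}, a close relative of the construction in \cite{Ma05}. The idea of cutting along the small clusters and merging the others is due to Balig\'acs, Bla\v{z}ej, Czy\.zewska, Pilipczuk and Protopapas \cite{BBCPP}, who use it to decompose a finite graph into coarsely $2$-connected parts. Lemma \ref{clusters} is a version of their observations, and a similar decomposition was found independently in \cite{AG26}. The replacement of bounded interfaces by single points appears, for instance, in \cite{Ha18}. What we add is the link with (RBP) and the counterexample. The proofs of Theorems \ref{main} and \ref{counter} and Corollary \ref{embed} quote no result from these papers or from \cite{Hu17}.

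\subsection*{Plan of the paper}

Section \ref{secRBP} contains the definitions, the two lemmas on (RBP) and the proof of Theorem \ref{main}(c). We construct $\T(X)$ in Section \ref{construction} and finish the proof of Theorem \ref{main} in Section \ref{qi}. The counterexample is in Section \ref{example} and the applications are in Section \ref{conseq}.

\section{Relative bottleneck property}\label{secRBP}

We write $B(x;r)$ for the open ball and $N_r(A)=\bigcup_{a\in A}B(a;r)$. Subsets carry the restricted metric, and edges of graphs have length $1$.

\begin{defn}[{\cite[Definition 2.1]{Hu17}}]\label{RBP}
Let $\{X_i\}_{i\in I}$ be a cover of a geodesic space $X$ by subsets, called \textbf{pieces}, and let $M>0$. The triple $(X,\{X_i\}_{i\in I},M)$ satisfies \textbf{(RBP)} if, whenever $i\neq j$, one can find indices $i=i_0,\dots,i_s=j$ and points $w_t\in X_{i_t}\cap X_{i_{t+1}}$, for $0\le t<s$, such that every path from $X_i$ to $X_j$ meets all the balls $B(w_t;M)$. The $w_t$ are the \textbf{bottleneck points} from $X_i$ to $X_j$.
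\end{defn}

\begin{defn}\label{cuts}
The pieces have \textbf{no small cuts} if there is $\rho\ge 15M$ such that, for all $w\in X$ and $i\in I$, any two points of $X_i\setminus B(w;\rho)$ are joined by a path in $X\setminus B(w;15M)$.
\end{defn}

Sections 3 and 4 of \cite{Hu17} assume that $X_i\setminus B$ is path-connected for every ball $B$ with $\diam(B\cap X_i)\le 2b$, where $b\ge15M$. This implies Definition \ref{cuts} with $\rho=15M$.

\subsection{Inseparable sets}

In this subsection $(X,\{X_i\}_{i\in I},M)$ satisfies (RBP).

\begin{lem}\label{overlap}
If $i\ne j$, then $N_r(X_i)\cap N_r(X_j)$ has diameter at most $2r+2M$.
\end{lem}
\begin{proof}
Fix a bottleneck point $w$ from $X_i$ to $X_j$. If $z$ lies in the intersection, then $B(z;r)$ contains a path from $X_i$ to $X_j$, so $d(z,w)<r+M$.
\end{proof}

Say that $w\in X$ \textbf{separates} $x$ from $y$ if every path from $x$ to $y$ meets $B(w;M)$. A set $S$ is \textbf{$r$-inseparable} if, for all $x,y\in S$, every point which separates $x$ from $y$ lies in $B(x;r)\cup B(y;r)$.

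\begin{lem}\label{insep}
If $S$ is $r$-inseparable and $\diam S>2r+2M$, then $S\subseteq N_r(X_k)$ for some $k$.
\end{lem}
\begin{proof}
Choose $x,y\in S$ with $d(x,y)>2r+2M$, and pieces containing them. Consider the sequence $x,w_0,\dots,w_{s-1},y$, where the $w_t$ are the bottleneck points between these pieces (there are none if the pieces coincide). Every term lies in $B(x;r)\cup B(y;r)$, and consecutive terms lie in a common piece. So some piece $X_k$ meets both balls.

Let $z\in S\setminus X_k$, and let $w\in X_k$ be the last bottleneck point from a piece containing $z$ to $X_k$. One of $x,y$, say $x$, is more than $r+M$ from $w$, so $B(x;r)$ misses $B(w;M)$. Any path from $z$ to $x$ can be continued inside $B(x;r)$ until it reaches $X_k$. Therefore $w$ separates $z$ from $x$. As $w\notin B(x;r)$, we get $d(z,w)<r$.
\end{proof}

\subsection{Tree-graded spaces}

The next lemma is standard (cf.\ \cite[Section 2]{DS05}). It is not needed for parts (a) and (b) of Theorem \ref{main}.

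\begin{lem}\label{tg}
Let $\T$ be a tree-graded space.
\begin{enumerate}
\item[\textup{(i)}] For each piece $P$ and each $x\in\T$, all paths from $x$ to $P$ first meet $P$ at the same point $\pi_P(x)$. The map $\pi_P$ is constant on each path disjoint from $P$, and on each piece $Q\neq P$.
\item[\textup{(ii)}] For $x,y\in\T$ there are points $x=c_0,\dots,c_m=y$ which lie on every path from $x$ to $y$, and pieces $P_1,\dots,P_m$ with $c_{t-1},c_t\in N_2(P_t)$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) If two paths from $x$ first meet $P$ at $a\neq b$, then their union contains an arc from $a$ to $b$ whose interior misses $P$. Together with a geodesic in $P$, it forms a simple loop. This loop lies in a piece other than $P$ which contains $a$ and $b$, a contradiction. It follows that $\pi_P$ is constant on paths disjoint from $P$, hence on pieces disjoint from $P$. If $Q\cap P=\{a\}$, then geodesics in $Q$ show that $\pi_P(Q)=\{a\}$.

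(ii) Fix a geodesic $\gamma$ from $x$ to $y$. Let $Z$ be the closed set of points of $\gamma$ which lie on every path from $x$ to $y$. A path from $x$ to $y$ avoiding $z\in\gamma$ contains an arc which meets $\gamma$ only at its ends, one on each side of $z$. The resulting simple loop shows that a neighbourhood of $z$ in $\gamma$ lies in a piece. Since pieces are closed and share at most one point, the closure of each component of $\gamma\setminus Z$ lies in a single piece.

Given $c_{t-1}\ne y$, move along $\gamma$ for distance $1$, stopping early if $y$ is reached, to a point $u$. Let $c_t$ be the first point of $Z$ at or after $u$, and let $P_t$ be a piece containing $u$ and $c_t$. This process ends at $y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\textup{(c)}]
Choose $R$ so that the sets $X_P=N_R(q(P))$ cover $X$ and $q(N_2(P))\subseteq X_P$ for every piece $P$. Given pieces $P\neq Q$, apply Lemma \ref{tg}(ii) to the points $x=\pi_P(Q)$ and $y=\pi_Q(P)$. Every path from $P$ to $Q$ passes through $x$ and $y$, hence through every $c_t$.

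Let $\alpha$ be a path from $X_P$ to $X_Q$. Extend it by less than $R$ at each end to reach $q(P)$ and $q(Q)$, and sample it at steps of distance at most $1$. Choose coarse preimages of the samples, the first in $P$ and the last in $Q$, and join them by geodesics. This gives a path from $P$ to $Q$ whose image under $q$ lies in $N_M(\alpha)$, where $M$ depends only on $R$ and the constants of $q$. So $\alpha$ meets every $B(q(c_t);M)$. The indices $P,P_1,\dots,P_m,Q$ and the points $w_t=q(c_t)$ verify (RBP).
\end{proof}

\section{Construction of the tree-graded space}\label{construction}

Let $(X,\{X_i\}_{i\in I},M)$ satisfy (RBP), and rescale so that $M=1$. Let $\Gamma$ be the graph with vertex set $X$ in which distinct points are adjacent if they are at distance at most $1$. Since $X$ is geodesic, the distance in $\Gamma$ is $\lceil d(x,y)\rceil$.

Fix $e\in X$ and call $h(x)=\lceil d(e,x)\rceil$ the \textbf{level} of $x$. Two points of level $n$ belong to the same \textbf{cluster} if they are joined by an edge path of $\Gamma$ whose vertices all have level at least $n$. The clusters partition $X$. Two parts of a partition of $X$ are called \textbf{adjacent} if an edge of $\Gamma$ joins them.

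\begin{lem}\label{clusters}
Under adjacency the clusters form a tree with root $\{e\}$, and every point of a cluster $\sigma\ne\{e\}$ has a neighbour in the parent of $\sigma$. Every cluster is $5$-inseparable.
\end{lem}
\begin{proof}
Distinct clusters of the same level are not adjacent. If $\sigma$ has level $n\geq1$, then each of its points has a neighbour of level $n-1$. Any two such neighbours are joined by an edge path whose other vertices have level at least $n$, so they all lie in one cluster. This proves the first statement.

Suppose $w$ separates two points $x,y$ of a cluster of level $n$. Join $x$ to $y$ by an edge path of level at least $n$, and fill in its edges with geodesics. The resulting path stays at distance more than $n-2$ from $e$, so $d(e,w)>n-3$. Next, join $x$ to $y$ by two geodesics meeting at $e$. One of them, say the one from $x$, contains a point $u$ with $d(u,w)<1$. Then $d(e,u)>n-4$, so $d(x,u)<4$ and $d(x,w)<5$.
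\end{proof}

Call a cluster \textbf{narrow} if its diameter is at most $14$, and \textbf{wide} otherwise. A \textbf{wide block} is the union of a maximal subtree of wide clusters. A \textbf{block} is a wide block or a single narrow cluster. The blocks partition $X$. Under adjacency they form a tree, obtained by contracting subtrees of the tree of clusters. Of any two adjacent blocks, at least one is a narrow cluster.

\begin{lem}\label{blocks}
Every wide block lies in $N_5(X_k)$ for some $k$.
\end{lem}
\begin{proof}
By Lemmas \ref{insep} and \ref{clusters}, each wide cluster $\sigma$ lies in some $N_5(X_{k(\sigma)})$. If its parent $\sigma'$ is also wide, then $\sigma\subseteq N_6(X_{k(\sigma)})\cap N_6(X_{k(\sigma')})$. Since $\diam\sigma>14$, Lemma \ref{overlap} gives $k(\sigma)=k(\sigma')$.
\end{proof}

Define $\T(X)$ to be the graph with vertex set $X$ and the following edges:
\begin{itemize}
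\item an edge between any two distinct points of the same block at distance at most $16$;
\item for each pair of adjacent blocks, one of the edges of $\Gamma$ between them, which we call a \textbf{bridge}.
\end{itemize}
We write $d_\T$ for its metric, and $\T_A$ for the subgraph spanned by a block $A$.

\section{A quasi-isometry from $\T(X)$ to $X$}\label{qi}

\begin{prop}\label{distance}
For all $x,y\in X$ we have $\frac1{16}d(x,y)\le d_\T(x,y)\le 3\lceil d(x,y)\rceil$.
\end{prop}
\begin{proof}
The ends of an edge of $\T(X)$ are at most $16$ apart in $X$, which gives the first inequality. For the second, it is enough to show that $d_\T(x,x')\le3$ for each edge $xx'$ of $\Gamma$. This is clear if $x$ and $x'$ lie in one block. Otherwise, let $yy'$ be the bridge from the block of $x$ to the block of $x'$. One of the two blocks, say that of $x$, is a narrow cluster. Then $d(x,y)\le14$ and $d(x',y')\le16$, so each step of $x,y,y',x'$ has length at most $1$ in $\T(X)$.
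\end{proof}

\subsection*{Proof of Theorem \ref{main}}

Part (c) was proved in Section \ref{secRBP}.

\medskip\noindent
(a) By Proposition \ref{distance}, $\T(X)$ is connected. The blocks form a tree, so each bridge disconnects $\T(X)$. Hence no simple loop, and no arc with both ends in one $\T_A$, can enter a bridge. Thus each $\T_A$ is convex, and $\T(X)$ is tree-graded with respect to the subgraphs $\T_A$ and the interior points of the bridges.

Let $\phi\colon\T(X)\to X$ be the identity on vertices, and let it send the interior of each edge to one of its ends. It is a surjective quasi-isometry by Proposition \ref{distance}, and $\phi(\T_A)=A$. A wide block lies in some $N_5(X_k)$ by Lemma \ref{blocks}. A narrow cluster, or a single point, lies in $N_{15}(X_i)$ for any $X_i$ which meets it. This proves (a).

\medskip\noindent
(b) Let $\rho\ge15$ be as in Definition \ref{cuts}, and let $A$ be a block with $\diam A>2\rho+10$. Then $A$ is wide, so $A\subseteq N_5(X_k)$ for some $k$. We claim that $X_k\subseteq N_{\rho+1}(A)$.

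Let $z\in X_k\setminus A$. In the tree of blocks, let $\sigma$ be the neighbour of $A$ in the direction of $z$. It is a narrow cluster, so $\sigma\subseteq B(w;15)$ for some $w\in\sigma$ within distance $1$ of $A$. Every edge path of $\Gamma$ from $z$ to $A$ meets $\sigma$. By subdividing, we see that every path in $X$ from $z$ to $A$ meets $B(w;15)$.

Choose $a\in A$ with $d(a,w)>\rho+5$, and $a'\in X_k\cap B(a;5)$. A geodesic from $a'$ to $a$ misses $B(w;\rho)$. So $a'\notin B(w;\rho)$, and every path from $z$ to $a'$ meets $B(w;15)$. Definition \ref{cuts} now forces $z\in B(w;\rho)$, which proves the claim. Hence $\T_A$ is quasi-isometric to $X_k$ with uniform constants.

The remaining subgraphs $\T_A$ are disjoint and have diameter at most some $D=D(\rho)$. Collapse each of them to a vertex. An edge path of length $m$ in the quotient lifts to one of length at most $m+(m+1)D$, so the quotient map is a quasi-isometry. The quotient is tree-graded for the same reason as before, and its pieces are points and the uncollapsed $\T_A$. \qed

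\section{A counterexample to (H)}\label{example}

The example is a tree covered by overlapping lines. The lines cannot be pulled apart by a quasi-isometry, essentially because identifying the two ends of each line turns the boundary of the tree into a circle. This viewpoint comes from the study of line patterns in free groups \cite{CM11}. We attach Euclidean spaces to make the lines recognisable, and match these up in the manner of \cite{PW02}.

\subsection{The space}

Let $\tau$ be the tree whose vertices are the intervals $[k2^{-n},(k+1)2^{-n}]$, for $k\in\Z$ and $n\ge0$. Each interval is joined to its two halves, and consecutive unit intervals are joined to each other. Let $\ell_\infty$ be the line spanned by the unit intervals. For a dyadic rational $t$, let $\ell_t$ be the line spanned by the intervals which have $t$ as an endpoint or as midpoint.

Every edge lies on one of these lines, and two distinct lines share at most an edge. Indeed, at most two unit intervals contain $t$. For distinct dyadic rationals $s,t$, a common vertex of $\ell_s$ and $\ell_t$ contains $s$ and $t$ and has length $|s-t|$ or $2|s-t|$, so there are at most two of them.

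For each $t$, including $\infty$, and each vertex $v$ of $\ell_t$, attach a Euclidean space to $\tau$ by identifying its origin with $v$. Choose the dimensions of these spaces to be at least $2$ and pairwise distinct. We call them the \textbf{flats} of $X_t$, where $X_t$ denotes their union with $\ell_t$. At most four flats are attached at each vertex, so $X=\bigcup_tX_t$ is a proper geodesic space. Each $X_t$ is convex.

\begin{lem}
$(X,\{X_t\},2)$ satisfies \textup{(RBP)}.
\end{lem}
\begin{proof}
For $s\ne t$, a path from $X_s$ to $X_t$ meets both $\ell_s$ and $\ell_t$, so it contains a geodesic of $\tau$ from one to the other. If the lines intersect, this geodesic meets $\ell_s\cap\ell_t$, and any common vertex serves as the only bottleneck point. Otherwise it contains the shortest edge path from $\ell_s$ to $\ell_t$. Take the vertices of that path as the bottleneck points, and pieces containing its successive edges as the intermediate pieces.
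\end{proof}

The following lemma is an elementary case of a principle from \cite{DS05}.

\begin{lem}\label{flats}
Let $Y$ be tree-graded, let $n\ge2$, and let $g\colon\R^n\to Y$ be a $(K,C)$-quasi-isometric embedding. Then $g(\R^n)\subseteq N_r(P)$ for some piece $P$, where $r$ depends only on $K$, $C$ and $Y$.
\end{lem}
\begin{proof}
By Theorem \ref{main}(c), $Y$ satisfies (RBP), with some constant $M$, with respect to uniform neighbourhoods of its pieces. Let $w\in Y$. The set $g^{-1}(B(w;M+K+C))$ has diameter bounded in terms of $K,C,M$. So it lies in a Euclidean ball $D$, possibly empty, with $g(D)\subseteq B(w;r_0)$, where $r_0=r_0(K,C,M)$.

If $g(a),g(b)\notin B(w;r_0)$, join $a$ to $b$ by a path outside $D$. Sample it at steps of distance at most $1$, apply $g$, and join the images by geodesics. This gives a path from $g(a)$ to $g(b)$ which avoids $B(w;M)$. So the unbounded set $g(\R^n)$ is $r_0$-inseparable, and Lemma \ref{insep} applies.
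\end{proof}

The space $X$, and each $X_t$, is tree-graded with respect to its flats and edges. By Theorem \ref{main}(c) and Lemma \ref{overlap}, neighbourhoods of distinct pieces of a tree-graded space have bounded intersection. We write $U\preceq V$ if $U\subseteq N_r(V)$ for some $r$.

\subsection{Proof of Theorem \ref{counter}}

Suppose that $p\colon X\to\T$ is a quasi-isometry, with coarse inverse $q$, to a tree-graded space in which every unbounded piece is quasi-isometric to some $X_t$. By Lemma \ref{flats} there is a constant $r$ and, for each flat $F$, a piece $P(F)$ with $p(F)\subseteq N_r(P(F))$.

\medskip\noindent
\textbf{Step 1: each $X_t$ has its own piece.} Fix $t$, and let $P$ be the piece assigned to one of the flats of $X_t$. It is unbounded, hence quasi-isometric to some $X_s$. So there is a quasi-isometric embedding $f\colon X_s\to X$ whose image is at finite Hausdorff distance from $q(P)$.

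If $E$ is a flat of $X_s$, then Lemma \ref{flats} gives a flat $F$ of $X$ with $f(E)\preceq F$. The unbounded set $pf(E)$ lies in neighbourhoods of both $P$ and $P(F)$, so $P(F)=P$. Conversely, if $P(F)=P$, then $F\preceq f(X_s)$. Applying Lemma \ref{flats} to a coarse inverse of $f$, restricted to $F$, gives a flat $E$ of $X_s$ with $F\preceq f(E)$.

No flat lies in a neighbourhood of another, so the assignments $E\mapsto F$ and $F\mapsto E$ are mutually inverse. Corresponding flats are therefore quasi-isometric. They then have the same dimension, so they are equal. Thus the flats $F$ with $P(F)=P$ are exactly the flats of $X_s$, and in particular $s=t$.

Write $P_t=P$. The pieces $P_t$ are pairwise distinct, and
\begin{equation}\label{near}
p(v)\in N_r(P_t)\quad\text{for every vertex $v$ of $\ell_t$.}
\end{equation}
Moreover, by Lemma \ref{flats}, $f$ maps each flat of $X_t$ into a neighbourhood of itself whose radius does not depend on the flat. These flats are $1$-dense in $X_t$, so
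\begin{equation}\label{inside}
q(P_t)\preceq X_t.
\end{equation}

\noindent
\textbf{Step 2: the other pieces all project to one point of $P_\infty$.} By Lemma \ref{tg}(i), $\pi_{P_\infty}(P_t)$ is a single point $a_t$ for each $t\neq\infty$. A vertex $v=[u,u+2^{-n}]$ is at distance $n$ from $X_\infty$. So by \eqref{inside} there is $n_0$ such that $B(p(v);r)$ misses $P_\infty$ whenever $n\ge n_0$. This ball is path-connected, and by \eqref{near} it meets both $P_u$ and $P_{u+2^{-n}}$. Hence
\[
a_u=a_{u+2^{-n}}\qquad\text{for all $n\ge n_0$ and $u\in 2^{-n}\Z$.}
\]
Any two dyadic rationals lie in $2^{-n}\Z$ for some $n\ge n_0$, so all the $a_t$ are equal to one point $a$.

Finally, let $v=[k,k+1]$ be any vertex of $\ell_\infty$. By \eqref{near}, the ball $B(p(v);r)$ contains a path from $P_k$ to $P_\infty$, and this path passes through $a$. So $p$ maps the vertices of $\ell_\infty$ into $B(a;r)$, which is impossible for a quasi-isometry. \qed

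\subsection{Thickening pieces}

Proposition 2.4 of \cite{Hu17} attaches a collar of height $2b+1$ to each piece and asserts that the resulting bottleneck constant is independent of $b$. If that held for our example, then Theorem \ref{main}(b) would contradict Theorem \ref{counter}.

The failure can also be seen directly. Let $s<t$ be dyadic rationals. One can travel from the collar of $X_s$ to that of $X_t$ along the tops of the collars of the $X_u$, for $u\in2^{-n}\Z\cap[s,t]$, descending to $\tau$ only at the vertices $[u,u+2^{-n}]$. For large $n$, this path avoids any given ball of radius $b$ centred in $X$.

\section{Consequences of Theorem \ref{main}}\label{conseq}

\subsection{Proof of Corollary \ref{embed}}

We glue coordinate by coordinate, as in \cite[Lemma 5.7]{Hu17}, and give products the $\ell^1$ metric. By Theorem \ref{main}(a), each block $(A,d_\T)$ has a $(K,C)$-quasi-isometric embedding $f_A=(f_A^1,\dots,f_A^n)$ into one of the given products, with $K,C$ independent of $A$. When the factors are simplicial trees, we may assume that each $f_A^m$ takes values in the vertices.

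To form $Y^m$, take a copy of the target of $f_A^m$ for each block $A$. For each bridge $xx'$ between blocks $A$ and $A'$, add an edge from $f_A^m(x)$ to $f^m_{A'}(x')$. The maps $f_A$ combine to a map $f\colon X\to Y^1\times\dots\times Y^n$. Suppose a geodesic of $\T(X)$ from $x$ to $y$ crosses $b$ bridges, and passes through its $t$-th block from $x_t$ to $y_t$. Then
\[
d_\T(x,y)=b+\sum_{t=0}^bd_\T(x_t,y_t),\qquad
d(f(x),f(y))=nb+\sum_{t=0}^bd(f(x_t),f(y_t)).
\]
The two sums agree up to a factor $K$ and an additive error proportional to $b+1$. Since $b$ is at most either distance, $f$ is a quasi-isometric embedding. \qed

\subsection{Mapping class groups and relatively hyperbolic groups}

Besides its main theorem, \cite{Hu17} uses three facts to embed mapping class groups into products of trees. None of them involves thickening.
\begin{itemize}
\item A mapping class group embeds quasi-isometrically into a finite product of quasi-trees of spaces, built from curve complexes of finitely many isometry types \cite[Theorem C]{BBF}.
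\item A quasi-tree of spaces satisfies (RBP) with respect to uniform neighbourhoods of the spaces from which it is built \cite[Proposition 2.8]{Hu17}.
\item A curve complex embeds quasi-isometrically into a finite product of trees \cite[Corollary 5.3]{Hu17}.
\end{itemize}
Together with Corollary \ref{embed}, they show that every mapping class group of a compact surface embeds quasi-isometrically into a finite product of simplicial trees.

The remaining statements of \cite[Corollaries 2 and 3]{Hu17}, on compression exponents and relatively hyperbolic groups, use (H) only to embed a quasi-tree of spaces into a tree-graded space whose pieces are points or uniformly quasi-isometric to the constituent spaces. The case $n=1$ of Corollary \ref{embed} supplies this embedding, so those deductions are unchanged.

\begin{thebibliography}{99}

\bibitem{AG26} S.~Albrechtsen and A.~Georgakopoulos, \emph{A coarse block-cutvertex tree-decomposition}, arXiv:2607.07030.

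\bibitem{BBCPP} J.~Balig\'acs, V.~Bla\v{z}ej, J.~Czy\.zewska, M.~Pilipczuk and E.~Protopapas, \emph{A coarse block-cut tree theorem}, arXiv:2607.07111.

\bibitem{BS23} E.~Berger and P.~Seymour, \emph{Bounded diameter tree-decompositions}, arXiv:2306.13282.

\bibitem{BBF} M.~Bestvina, K.~Bromberg and K.~Fujiwara, \emph{Constructing group actions on quasi-trees and applications to mapping class groups}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{122} (2015), 1--64.

\bibitem{BBFS} M.~Bestvina, K.~Bromberg, K.~Fujiwara and A.~Sisto, \emph{Acylindrical actions on projection complexes}, arXiv:1711.08722.

\bibitem{CM11} C.~H.~Cashen and N.~Macura, \emph{Line patterns in free groups}, Geom. Topol. \textbf{15} (2011), 1419--1475.

\bibitem{CD00} V.~Chepoi and F.~Dragan, \emph{A note on distance approximating trees in graphs}, European J. Combin. \textbf{21} (2000), 761--766.

\bibitem{DS05} C.~Dru\c{t}u and M.~Sapir, \emph{Tree-graded spaces and asymptotic cones of groups}, Topology \textbf{44} (2005), 959--1058.

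\bibitem{Ha18} M.~Hamann, \emph{Tree amalgamations and quasi-isometries}, arXiv:1812.04987.

\bibitem{Hu17} D.~Hume, \emph{Embedding mapping class groups into a finite product of trees}, Groups Geom. Dyn. \textbf{11} (2017), 613--647; arXiv:1207.2132. We follow the text and numbering of the arXiv version.

\bibitem{Ma05} J.~F.~Manning, \emph{Geometry of pseudocharacters}, Geom. Topol. \textbf{9} (2005), 1147--1185.

\bibitem{Na24} P.~S.~Nairne, \emph{Two new constructions in the theory of projection complexes}, arXiv:2404.02730.

\bibitem{PW02} P.~Papasoglu and K.~Whyte, \emph{Quasi-isometries between groups with infinitely many ends}, Comment. Math. Helv. \textbf{77} (2002), 133--144.

\end{thebibliography}

\end{document}
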